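\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cs}{\mathcal{C}_*}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1. #2.}}

\begin{document}
\title[Artificial boundary conditions in correlated media]
{Artificial boundary conditions in correlated random media: a short proof of the convergence rate}
\author{Claude}
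\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the electric field of a neutral charge of size $\ell$ in an infinite random conductor that is known only in a box of size $L$. For Gaussian-type media whose correlations decay with exponent $\beta$, Clozeau and Wang proved that the boundary condition of Lu, Otto and Wang recovers this field with an error $(\ell/L)^dL^{-(\beta\wedge d)/2}$, up to an arbitrarily small power of $L$. We give a short proof of their theorem. Apart from textbook elliptic estimates, it uses only the large-scale mean-value property and the Gaussian Poincar\'e inequality. One dyadic estimate, iterated, controls the massive correctors of first and second order, and the multipoles come from a Taylor expansion in a reciprocity identity. The proof also removes the random radius and the smoothness assumption on the medium from the statement.
\end{abstract}
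\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Localized charges in a random conductor}
Let $d\in\{2,3\}$. The conductivity of an infinite medium is a measurable field $a$ of symmetric matrices such that, for some $\lambda>0$,
\begin{equation}\label{ell}
\lambda|\xi|^2\le\xi\cdot a(x)\xi\le|\xi|^2\quad\text{for all }x,\xi\in\R^d.
\end{equation}
Given $\ell\ge1$ and a vector field $\hat h\in L^2(\R^d)$ supported in the unit ball $B_1$, set $h:=\hat h(\cdot/\ell)$. The charge $\nabla\cdot h$ generates a scalar potential $u$, determined up to a constant by
\begin{equation}\label{equ}
-\nabla\cdot a\nabla u=\nabla\cdot h\quad\text{in }\R^d,\qquad\nabla u\in L^2(\R^d).
\end{equation}
The medium is drawn from a stationary ensemble, and we only see it in $Q_{2L}$, where $Q_L:=(-L,L)^d$. The problem is to compute $\nabla u$ from this information.

\subsection{Artificial boundary conditions}
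One approximates \eqref{equ} by
\begin{equation}\label{equL}
-\nabla\cdot a\nabla u^{(L)}=\nabla\cdot h\quad\text{in }Q_L,\qquad u^{(L)}=u^{(L)}_{\rm bc}\quad\text{on }\partial Q_L.
\end{equation}
Zero boundary data lead to an error of order $(\ell/L)^d$. Lu and Otto \cite{LO} improved on this with a two-scale expansion and a dipole correction. Lu, Otto and Wang \cite{LOW} added second-order correctors and quadrupoles in dimension three, and gained almost a factor $L^{-d/2}$ for media with a finite range of dependence. Their algorithm is recalled in Appendix~\ref{app}. Clozeau and Wang \cite{CW} proved that it gains almost $L^{-(\beta\wedge d)/2}$ in correlated Gaussian-type media.

The proof in \cite{CW} develops pointwise parabolic estimates and a sensitivity calculus for a second-order semigroup, extending \cite{Cl}. It then constructs the massless second-order correctors and compares them with their massive approximations. The conclusion rests on the multipole theory of Bella, Giunti and Otto \cite{BGO} and on a perturbation result from \cite{LOW}. Second-order correctors can also be estimated by elliptic methods, through large-scale or annealed Calder\'on--Zygmund theory \cite{BFFO,DO}. That route would replace the semigroup, but would leave the comparison and the multipole theory in place.

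The purpose of this note is to prove the theorem of \cite{CW} without any of these steps. The argument has two parts.

\subsubsection{Massive correctors}
We keep the massive term of the algorithm throughout, so that all correctors are stationary and are defined for every realization. A Cameron--Martin perturbation of the medium has size $r^{-\gamma}$ on the ball of radius $r$, for any $\gamma<(\beta\wedge d)/2$. The mean-value property shows that such a bound passes from the right-hand side of a massive equation to the gradient of its solution. It passes to the solution itself at the cost of one power of $r$. Since this statement can be iterated, second-order correctors require no additional work.

The closest earlier argument is that of Fischer and Otto \cite{FO}. They combine Gaussian concentration with the mean-value property for first-order correctors and small $\beta$, using adjoint equations and Meyers' estimate. Estimating the derivative directly along Cameron--Martin directions is also the point of view of \cite{LOTT} for singular SPDEs. The algebra that we use is known: the recursion for correctors is as in \cite{DO}, the massive flux decomposition is taken from \cite{GO,JO} and also appears in \cite{CW}, and the cancellation of the second-order homogenized coefficient is the computation of \cite[Section 2]{BFFO} with a mass added.

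\subsubsection{Multipoles}
We test $u$ against a smooth charge located near $\partial Q_L$. By reciprocity, the result is determined by the field of that charge on the support of $h$, where its two-scale expansion is accurate. A Taylor expansion then produces exactly the dipole and quadrupole of the algorithm. Caccioppoli's inequality turns this weak estimate into a strong one. The use of duality, and of Caccioppoli's inequality with a negative norm, goes back to Bella, Giunti and Otto \cite{BGO0}.

\subsection{Assumption and formulation of the main result}

\begin{assumption}[Gaussian-type medium]\label{ass}
We have $a(x)=A(g(x))$ with $g=m\star W$, where $W$ is a white noise on $\R^d$. The map $A$ is of class $C^2$ and takes values in the symmetric matrices satisfying \eqref{ell}. For some $\beta>0$ and $K<\infty$,
\begin{equation}\label{decay}
|A'|+|A''|\le K,\qquad |m(x)|\le K(1+|x|)^{-\frac{d+\beta}2}.
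\end{equation}
\end{assumption}

This follows from Assumptions 1 and 2 of \cite{CW}, which also require $m\in C^2\cap H^2$. The order of the algorithm is
\[
n:=2\quad\text{if }d=3\text{ and }\beta>2,\qquad n:=1\quad\text{otherwise}.
\]

\begin{theorem}[Error of the artificial boundary condition]\label{main}
Let Assumption~\ref{ass} hold and let $0<\theta<\varepsilon<1$. Let $u^{(L)}$ be the output of the algorithm of Appendix~\ref{app} with $M=L^{2(1-\theta)}$. There is a constant $C$, depending only on $d,\lambda,\beta,K,\theta,\varepsilon$ and on the weight $\hat\omega$ of the algorithm, with the following property. If $L\ge C$ and $1\le\ell\le L/4$, then with probability at least $1-\exp(-L^{1/C})$,
\begin{equation}\label{rate}
\sup_{1\le R\le L}\Big(\fint_{B_R}|\nabla u-\nabla u^{(L)}|^2\Big)^{\frac12}
\le\|\hat h\|_{L^2}\Big(\frac\ell L\Big)^dL^{-\frac{\beta\wedge d}2(1-\varepsilon)}.
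\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} gives \cite[Theorem 1]{CW} with the random radius $r_{\star\star}\equiv1$, so that the conditioning and the moment bound in that statement become trivial. We read three points of that statement as follows.
\begin{itemize}
\item The norm on $B_R$ is the averaged one, as in Step 2 of the proof in \cite[Section 3.1]{CW} and in \cite[Theorem 1.2]{LOW}.
\item The mass is that of Step 3 of the same proof, namely $\theta=\varepsilon/2$.
\item The quadrupole coefficient involves the symmetric part of the second-order corrector; see the end of Appendix~\ref{app}.
\end{itemize}
Our estimates lose a small power of $L$, as the theorem allows. We do not recover the sharper semigroup and corrector bounds that \cite{CW} proves along the way.
\end{remark}

\section{Structure of the proof}

\subsection{Strategy and notation}
Section~\ref{sreg} collects the elliptic estimates, and Section~\ref{sfluc} contains the whole stochastic argument. Section~\ref{scor} applies it to the correctors. Section~\ref{sfar} describes $u$ near $\partial Q_L$. Propositions~\ref{mvp} and~\ref{gauss} are quoted from the literature, and the other statements are proved in Section~\ref{sproofs}.

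By linearity we assume $\|\hat h\|_{L^2}\le1$. We take $L$ large and $1\le\ell\le L/4$. We set $\mu:=\sqrt M=L^{1-\theta}$ and fix $\gamma$ such that
\begin{equation}\label{gam}
n-1<\gamma<\tfrac{\beta\wedge d}2,\qquad\gamma(1-\theta)>\tfrac{\beta\wedge d}2(1-\varepsilon).
\end{equation}
Note that $\gamma<n$. Repeated indices are summed, and
\[
\|f\|_r:=\Big(\fint_{B_r}|f|^2\Big)^{\frac12},\qquad
\langle w\rangle:=|\nabla w|+L|\nabla^2w|+L^2|\nabla^3w|.
\]
The constants $c,C$, and those hidden in $\lesssim$, are deterministic and depend only on the parameters listed in Theorem~\ref{main}. For a random variable $Y$ and a number $t\geq0$ we write
\[
Y\preceq t\quad\text{if}\quad\E[|Y|^p]^{\frac1p}\le C(p\log L)^C\,t\quad\text{for all }p\ge1.
\]
Such bounds can be multiplied, by H\"older's inequality. They can be summed or integrated against deterministic weights, by Minkowski's inequality. Factors $\log L$ are absorbed.

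Let $X$ be a stationary field with $\|X\|_1\preceq t$. Averaging over unit balls shows that, for $r\ge1$ and deterministic $w$,
\begin{equation}\label{stat}
\|X\|_r\preceq t,\qquad\|wX\|_{L^2(\R^d)}\preceq t\Big(\int\sup_{B_1(x)}|w|^2\,dx\Big)^{\frac12}.
\end{equation}

\subsection{Elliptic estimates}\label{sreg}
Our only input from homogenization theory is the large-scale Lipschitz estimate, which in the random setting originates in \cite{AS,GNO}.

\begin{proposition}[Mean-value property \cite{GNO,FO}]\label{mvp}
There is a random variable $\Cs\ge1$ with $\E[\Cs^p]^{1/p}\le Cp^C$ for all $p\ge1$ such that, almost surely, the following holds. If $1\le r\le R$ and $v\in H^1(B_R)$ satisfies $\nabla\cdot a\nabla v=0$, then
\[
\|\nabla v\|_r\le\Cs\|\nabla v\|_R.
\]
\end{proposition}

Indeed, \cite[Theorem 1]{GNO} gives this inequality with a deterministic constant for $r$ larger than a minimal radius $r_*$, so we may take $\Cs=C(1+r_*)^{d/2}$. By \cite[Theorem 1(ii)]{FO}, $r_*$ has a stretched exponential moment whenever $a$ is a Lipschitz function of a stationary Gaussian field whose covariance decays at some algebraic rate, however slow. Here \eqref{decay} and the Cauchy--Schwarz inequality give $|\E[g(x)g(0)]|\lesssim(1+|x|)^{-\beta/2}$.

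For $\nu\in\{\mu,\infty\}$ we consider the equation
\begin{equation}\label{mass}
\nu^{-2}v-\nabla\cdot a\nabla v=\nabla\cdot f.
\end{equation}
Let $L^2_\uloc$ and $H^1_\uloc$ denote the spaces of functions whose $L^2$ or $H^1$ norms on unit balls are uniformly bounded. For $\nu=\mu$ and $f\in L^2_\uloc$, equation \eqref{mass} has a unique solution in $H^1_\uloc$, and
\begin{equation}\label{uloc}
\|v\|_{H^1_\uloc}\lesssim\mu^C\|f\|_{L^2_\uloc}.
\end{equation}
This is the classical energy estimate with the weights $e^{-c|x-x_0|/\mu}$. Massive equations on $\R^d$ are always solved in this class. The estimate \eqref{uloc} and the next two lemmas also hold with $a$ replaced by the identity.

\begin{lemma}[Localization]\label{loc}
Let $V$ be open and bounded, and let $v\in H^1(V)$ solve \eqref{mass} in $V$ with $\nu=\mu$. If $V'\subset V$ and $D:=\dist(V',\partial V)\ge\mu$, then
\[
\|(\tfrac v\mu,\nabla v)\|_{L^2(V')}\lesssim\|f\|_{L^2(V)}+e^{-cD/\mu}\|\tfrac v\mu\|_{L^2(V)}.
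\]
\end{lemma}

\begin{lemma}[Dyadic estimate]\label{dyad}
Let $v$ solve \eqref{mass} in $\R^d$. Assume $f\in L^2_\uloc$ and $v\in H^1_\uloc$ if $\nu=\mu$, and $f,\nabla v\in L^2(\R^d)$ if $\nu=\infty$. Then for all $r\ge1$,
\[
\|(\tfrac v\nu,\nabla v)\|_r\lesssim\Cs\sum_{j\ge1}e^{-c(2^j-2)r/\nu}\|f\|_{2^jr}.
\]
\end{lemma}

The last estimate is posed on the annuli
\[
U_t:=\big\{\tfrac{3-t}4L<|x|_\infty<(1+t)L\big\},\qquad0\le t\le1.
\]
Thus $U_0=Q_L\setminus\overline{Q_{3L/4}}$ and $U_1\subset B_{4L}\setminus B_{L/2}$. Let $\mathcal T$ be the set of $\rho\in C_c^\infty(U_1)$ with $\int\rho=0$ and $|\nabla^j\rho|\le L^{-1-j}$ for $j=0,1,2$.

\begin{lemma}[From weak to strong bounds]\label{ws}
If $v\in H^1(U_1)$ solves $-\nabla\cdot a\nabla v=\nabla\cdot f$ in $U_1$, then
\[
\Big(\fint_{U_0}|\nabla v|^2\Big)^{\frac12}\lesssim\Big(\fint_{U_1}|f|^2\Big)^{\frac12}+\sup_{\rho\in\mathcal T}\Big|\fint_{U_1}\rho v\Big|.
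\]
\end{lemma}

\subsection{Fluctuations of stationary fields}\label{sfluc}
For a function $\mathcal F$ of $g\in L^2_{\rm loc}(\R^d)$ and for $k\in L^2(\R^d)$, set
\[
\delta_k\mathcal F:=\frac d{dt}\Big|_{t=0}\mathcal F(g+t\,m\star k).
\]
We call a measurable $\mathcal F$ \emph{regular} if $\delta_k\mathcal F$ exists for all $g$ and $k$ and is linear in $k$, and if $\mathcal F$ and $\delta_k\mathcal F$ are bounded uniformly in $g$ and in $\|k\|_{L^2}\le1$. These bounds are only qualitative and may depend on $L$. A real-valued regular function is Lipschitz along the Cameron--Martin space. It therefore belongs to the Gaussian Sobolev classes and obeys the Gaussian Poincar\'e inequality in $L^p$; see \cite[Chapter 5]{Bo} and \cite[Chapter 2]{Pi}.

\begin{proposition}[Gaussian Poincar\'e inequality]\label{gauss}
For real-valued regular $\mathcal F$ and $p\ge2$,
\[
\E\big[|\mathcal F-\E\mathcal F|^p\big]^{\frac1p}\le C\sqrt p\;\E\Big[\sup_{\|k\|_{L^2}\le1}|\delta_k\mathcal F|^p\Big]^{\frac1p}.
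\]
\end{proposition}

A \emph{regular field} is a regular map $g\mapsto X\in L^2_\uloc$ that commutes with translations; measurability refers to the topology of $L^2_{\rm loc}$. Such a field is stationary, so $\E X$ is a constant. Since $\|m\star k\|_{L^\infty}\le\|m\|_{L^2}\|k\|_{L^2}$, the map $g\mapsto a\in L^\infty$ is regular by \eqref{decay}. By \eqref{uloc} and the resolvent identity, the solution of the massive equation depends differentiably on $(a,f)\in L^\infty\times L^2_\uloc$. Regular fields are therefore stable under multiplication by $a$ and under solving massive equations.

\begin{definition}
For a regular field $X$, set $[X]_r:=\sup_{\|k\|_{L^2}\le1}\|\delta_kX\|_r$. We say that $X$ has \emph{order} $s\in(0,\gamma]$ if
\[
\|X\|_1\preceq1\qquad\text{and}\qquad[X]_r\preceq r^{-s}\quad\text{for all }r\ge1.
\]
\end{definition}

\begin{proposition}[Rules for fields of order $s$]\label{calc}
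Let $X$ have order $s$.
\begin{itemize}
\item[(i)] For $r\ge1$ and deterministic $F\in L^2(B_r)$,
\[
\Big|\fint_{B_r}F(X-\E X)\Big|\preceq r^{-s}\|F\|_r,\qquad\|(1-M\Delta)^{-1}(X-\E X)\|_1\preceq\mu^{-s}.
\]
\item[(ii)] The field $aX$ has order $s$.
\item[(iii)] Let $\frac1Mv-\nabla\cdot a\nabla v=\nabla\cdot X$, or $\frac1Mv-\Delta v=\nabla\cdot X$. Then $\E v=0$ and $\nabla v$ has order $s$. If $s>1$, then $v$ has order $s-1$. If $s\le1$, then $\|v\|_1\preceq\mu^{1-s}$.
\end{itemize}
\end{proposition}

\subsection{Massive correctors and the two-scale expansion}\label{scor}
With a regular vector field $X$ we associate a corrector $\phi$, a flux $q$, a skew-symmetric matrix field $\sigma$ and a defect $\zeta$:
\begin{equation}\label{constr}
\begin{aligned}
&\tfrac1M\phi-\nabla\cdot a\nabla\phi=\nabla\cdot X,&&q:=a\nabla\phi+X,\\
&\tfrac1M\sigma_{kl}-\Delta\sigma_{kl}=\partial_kq_l-\partial_lq_k,\qquad&&\zeta:=(1-M\Delta)^{-1}(q-\E q-\nabla\phi).
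\end{aligned}
\end{equation}
The choice $X=ae_i$ defines $(\phi^{(1)}_i,q^{(1)}_i,\sigma^{(1)}_i,\zeta^{(1)}_i)$. If $n=2$, the choice
\[
X=X_{ij}:=(a\phi^{(1)}_i-\sigma^{(1)}_i)e_j
\]
defines $(\phi^{(2)}_{ij},q^{(2)}_{ij},\sigma^{(2)}_{ij},\zeta^{(2)}_{ij})$. If $n=1$, we set $\phi^{(2)}:=0$.

\begin{corollary}[Bounds on the massive correctors]\label{cor}
For $1\le j\le n$, the fields $\nabla\phi^{(j)}$ and $q^{(j)}$ have order $\gamma+1-j$, the fields $\phi^{(j)},\nabla\phi^{(j)},\sigma^{(j)}$ have mean zero, and
\[
\|\zeta^{(j)}\|_1\preceq\mu^{j-1-\gamma},\qquad\|(\phi^{(n)},\sigma^{(n)})\|_1\preceq\mu^{n-\gamma}.
\]
If $n=2$, then $\phi^{(1)}$ and $\sigma^{(1)}$ have order $\gamma-1$.
\end{corollary}

Define the matrix $\bar a$ and the two-scale expansion $\cE$ by
\[
\bar ae_i:=\E q^{(1)}_i,\qquad\cE w:=w+\phi^{(1)}_i\partial_iw+\phi^{(2)}_{ij}\partial_{ij}w.
\]
The matrix $\bar a$ depends on $M$. We never need to compare it with the homogenized matrix. By Corollary~\ref{cor}, the stationary field
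\[
\cN:=1+|\nabla\phi^{(1)}|+L^{-1}|(\phi^{(1)},\nabla\phi^{(2)})|+L^{-2}|\phi^{(2)}|
\]
satisfies
\begin{equation}\label{N}
\|\cN\|_1\preceq1,\qquad|\nabla\cE w|\lesssim\cN\langle w\rangle.
\end{equation}

\begin{lemma}[Residual of the two-scale expansion]\label{res}
The matrix $\bar a$ is symmetric and satisfies \eqref{ell}, and $\phi^{(1)}_i=M\nabla\cdot\zeta^{(1)}_i$. There is a stationary field $\Theta\ge|\zeta^{(1)}|+L^{-2}|\phi^{(2)}|$ with $\|\Theta\|_1\preceq\mu^{-\gamma}$ such that, for every smooth function $w$ on an open set,
\[
\nabla\cdot a\nabla\cE w=\nabla\cdot(\bar a\nabla w+\cR w)\quad\text{for a vector field }\cR w\text{ with }|\cR w|\lesssim\Theta\langle w\rangle.
\]
\end{lemma}

\subsection{The far field}\label{sfar}
Let $\bar G$ be the fundamental solution of $-\nabla\cdot\bar a\nabla$. Define $v_{ij}$, $\xi^{(1)}$, $\xi^{(2)}$ and $\bar u$ by the formulas \eqref{poly}--\eqref{ubar} of the algorithm, with $(\bar a,\bar G,\phi^{(1)},\cE)$ in place of $(a_L,G_L,\phi^{(1)}_L,\cE_L)$. The function $\bar u$ is $\bar a$-harmonic outside $\overline{B_\ell}$. The Cauchy--Schwarz inequality and $|\nabla^j\bar G(x)|\lesssim|x|^{2-d-j}$ for $j\geq1$ give
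\begin{equation}\label{ubd}
|\xi^{(1)}|+L^{-1}|\xi^{(2)}|\lesssim\ell^d\|\cN\|_\ell,\qquad\sup_{U_1}\,\langle\bar u\rangle\lesssim\Big(\frac\ell L\Big)^d\|\cN\|_\ell.
\end{equation}

\begin{proposition}[Far-field expansion]\label{far}
We have
\[
\Big(\fint_{U_0}|\nabla(u-\cE\bar u)|^2\Big)^{\frac12}\preceq\Big(\frac\ell L\Big)^d\mu^{-\gamma}.
\]
\end{proposition}

\section{Proofs}\label{sproofs}

\subsection{Proof of Theorem~\ref{main}: Error of the artificial boundary condition}
There are three steps. We first compare the correctors of the algorithm with the stationary ones, as in \cite[Proposition 2.8]{LOW}. We then compare the boundary data, and finally propagate the error into $Q_L$.

\step1{The correctors of the algorithm}
By the energy estimate and \eqref{uloc}, the correctors of the algorithm and their stationary counterparts have $H^1$ norms at most $CL^C$ on the cubes where the former are defined. Apply Lemma~\ref{loc}, with $D\ge L/4$, successively to
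\begin{itemize}
\item $\phi^{(1)}_L-\phi^{(1)}$, with $V=Q_{2L}$ and $V'=Q_{7L/4}$;
\item $\sigma^{(1)}_L-\sigma^{(1)}$, with $V=Q_{7L/4}$ and $V'=Q_{3L/2}$ (if $n=2$);
\item $\phi^{(2)}_L-\phi^{(2)}$, with $V=Q_{3L/2}$ and $V'=Q_L$ (if $n=2$).
\end{itemize}
In the first application $f=0$. In the other two, $f$ is controlled on $V$ by the preceding differences. Hence
\begin{equation}\label{close}
\|(\phi^{(1)}_L-\phi^{(1)},\phi^{(2)}_L-\phi^{(2)})\|_{H^1(Q_L)}\lesssim L^Ce^{-cL^\theta}\lesssim L^{-10}.
\end{equation}
Since $q^{(1)}$ has order $\gamma$, Proposition~\ref{calc}(i) on $B_{2L}$ and \eqref{close} give
\begin{equation}\label{aL}
\kappa:=|a_L-\bar a|+L^{-10}\preceq L^{-\gamma}.
\end{equation}

\step2{The boundary data}
We work on the event $\mathcal A:=\{|a_L-\bar a|\le\lambda/2\}$, where $a_L$ is uniformly elliptic. The explicit formula for the fundamental solution gives
\[
|\nabla^j(G_L-\bar G)(x)|\lesssim\kappa|x|^{2-d-j}\quad\text{for }1\le j\le5.
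\]
The coefficients of $v_{ij,L}-v_{ij}$ are $O(\kappa)$, so \eqref{close} also gives
\[
|\xi^{(1)}_L-\xi^{(1)}|+L^{-1}|\xi^{(2)}_L-\xi^{(2)}|\lesssim\kappa\,\ell^d\|\cN\|_\ell.
\]
Together with \eqref{ubd}, these bounds imply that on $U_0$
\[
\langle\bar u_L-\bar u\rangle\lesssim\kappa(\ell/L)^d\|\cN\|_\ell,\qquad\langle\bar u_L\rangle\lesssim(\ell/L)^d\|\cN\|_\ell.
\]
Now write
\[
z:=\cE_L\bar u_L-u=(\cE_L-\cE)\bar u_L+\cE(\bar u_L-\bar u)+(\cE\bar u-u).
\]
We bound the first term by \eqref{close}, the second by \eqref{N} and \eqref{aL}, and the third by Proposition~\ref{far}. This yields
\begin{equation}\label{bdry}
\mathbf 1_{\mathcal A}\Big(\fint_{U_0}|\nabla z|^2\Big)^{\frac12}\preceq\Big(\frac\ell L\Big)^d\mu^{-\gamma}.
\end{equation}

\step3{Conclusion}
The function $u^{(L)}-u$ is $a$-harmonic in $Q_L$ and equals $z$ on $\partial Q_L$. Let $\chi$ be a cutoff with $\chi=0$ on $Q_{3L/4}$, $\chi=1$ on $\partial Q_L$ and $|\nabla\chi|\lesssim L^{-1}$. Dirichlet's principle and Poincar\'e's inequality on the connected set $U_0$ give
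\[
\int_{Q_L}|\nabla(u^{(L)}-u)|^2\lesssim\int_{Q_L}\Big|\nabla\Big(\chi\big(z-\textstyle\fint_{U_0}z\big)\Big)\Big|^2\lesssim\displaystyle\int_{U_0}|\nabla z|^2.
\]
By Proposition~\ref{mvp} and \eqref{bdry},
\begin{equation}\label{mom}
\mathbf 1_{\mathcal A}\sup_{1\le R\le L}\|\nabla(u^{(L)}-u)\|_R\preceq\Big(\frac\ell L\Big)^dL^{-\gamma(1-\theta)}.
\end{equation}
If $Y\preceq t$ and $\eta>0$ is fixed, Markov's inequality with $p=L^{\eta/(2C)}$ gives, for large $L$,
\[
\mathbb P(|Y|>L^\eta t)\le\big(C(p\log L)^CL^{-\eta}\big)^p\le e^{-p}.
\]
We apply this to \eqref{aL} with $\eta=\gamma/2$, which bounds $\mathbb P(\mathcal A^c)$. We then apply it to \eqref{mom} with $\eta=\gamma(1-\theta)-\frac{\beta\wedge d}2(1-\varepsilon)$, which is positive by \eqref{gam}. This proves \eqref{rate}.\qed

\subsection{Proof of Lemma~\ref{loc}: Localization}
Let $\eta:=(e^{-c\dist(\cdot,V')/\mu}-e^{-cD/\mu})_+$, which vanishes on $\partial V$. Testing the equation with $\eta^2v$ gives
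\[
\int_V\eta^2|(\tfrac v\mu,\nabla v)|^2\lesssim\int_V\eta^2|f|^2+\int_V|\nabla\eta|^2v^2,
\]
with a constant independent of $c$. Since $|\nabla\eta|\le\frac c\mu(\eta+e^{-cD/\mu})$, the part of the last term that contains $\eta^2$ is absorbed for small $c$. Finally, $\eta\le1$ everywhere and $\eta\ge1-e^{-c}$ on $V'$.\qed

\subsection{Proof of Lemma~\ref{dyad}: Dyadic estimate}
We deduce the lemma from the following claim. If $v\in H^1(B_R)$ solves \eqref{mass} with $f=0$ in $B_R$, and $2\le2r\le R$, then
\begin{equation}\label{hom}
\|(\tfrac v\nu,\nabla v)\|_r\lesssim\Cs\,e^{-cR/\nu}\|(\tfrac v\nu,\nabla v)\|_R.
\end{equation}
For $\nu=\infty$ the claim is Proposition~\ref{mvp}. For $\nu=\mu$ it is proved in Step 2, using the case $\nu=\infty$ of the lemma.

\step1{The claim implies the lemma}
Let $f_1$ be the restriction of $f$ to $B_{2r}$. For $j\ge2$, let $f_j$ be its restriction to $B_{2^jr}\setminus B_{2^{j-1}r}$. The corresponding finite-energy solutions $v_j$ satisfy
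\[
\|(\tfrac{v_j}\nu,\nabla v_j)\|_{2^{j-1}r}\lesssim\|f\|_{2^jr}.
\]
This bounds $v_1$ on $B_r$. For $j\ge2$ we combine it with \eqref{hom} for $R=2^{j-1}r$. It remains to sum over $j$. The remainder $v-\sum_{j\le J}v_j$ tends to zero on $B_r$ as $J\to\infty$, by the energy estimate if $\nu=\infty$, and by \eqref{uloc} and \eqref{hom} if $\nu=\mu$.

\step2{Proof of the claim for $\nu=\mu$}
Suppose first that $R\le4\mu$. The function $|v|$ is a subsolution for $-\nabla\cdot a\nabla$, so $\sup_{B_{R/2}}|v|\lesssim\|v\|_R$ by local boundedness \cite[Theorem 8.17]{GT}. This bounds $\|v/\mu\|_r$. For the gradient, define
\[
\tilde f(x):=\mu^{-2}\,\mathbf 1_{B_{R/2}}(x)\,e_1\int_0^{x_1}v(t,x_2,\dots,x_d)\,dt.
\]
Then $\nabla\cdot\tilde f=\mu^{-2}v$ in $B_{R/2}$, and $|\tilde f(x)|\lesssim\mu^{-2}\|v\|_R\,|x|\,\mathbf 1_{B_{R/2}}(x)$. Let $z$ be the finite-energy solution of $-\nabla\cdot a\nabla z=\nabla\cdot\tilde f$ in $\R^d$. The energy estimate and the case $\nu=\infty$ of the lemma give
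\[
\|\nabla z\|_{R/2}\lesssim\mu^{-2}R\|v\|_R\lesssim\|\tfrac v\mu\|_R,\qquad
\|\nabla z\|_r\lesssim\Cs\sum_{j\ge1}\|\tilde f\|_{2^jr}\lesssim\Cs\|\tfrac v\mu\|_R.
\]
Since $v+z$ is $a$-harmonic in $B_{R/2}$, Proposition~\ref{mvp} now yields \eqref{hom}.

Suppose next that $R>4\mu$, and let $r':=\max\{r,2\mu\}\le R/2$. Lemma~\ref{loc} with $V=B_R$ and $V'=B_{R/2}$ gives
\[
\|(\tfrac v\mu,\nabla v)\|_{r'}\lesssim(R/\mu)^{d/2}e^{-cR/\mu}\|\tfrac v\mu\|_R.
\]
If $r\ge\mu$, this implies \eqref{hom} with a smaller $c$. If $r<\mu$, we apply in addition the first case on $B_{2\mu}$.\qed

\subsection{Proof of Lemma~\ref{ws}: From weak to strong bounds}
By scaling, we may take $L=1$. Let $N$ denote the right-hand side. Fix $\rho_0\in C_c^\infty(U_1)$ with integral one, and subtract a constant from $v$ so that $\int\rho_0v=0$. Then $|\int\rho v|\lesssim N\|\rho\|_{C^2}$ for all $\rho\in C_c^\infty(U_1)$. Set
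\[
S:=\sup_{0\le s<1}(1-s)^6\|v\|_{L^2(U_s)}<\infty.
\]
Given $s\in[0,1)$, let $\tau:=1-s$ and $t:=s+\tau/2$. Choose $\chi\in C_c^\infty(U_t)$ with $\chi=1$ on $U_s$ and $|\nabla^j\chi|\lesssim\tau^{-j}$ for $j\le2$. Caccioppoli's inequality and the embedding $H^4(\R^d)\subset C^2(\R^d)$ give
\begin{equation}\label{cacc}
\|\chi v\|_{H^1}\lesssim\tau^{-1}\|v\|_{L^2(U_t)}+N\lesssim\tau^{-7}(S+N),\qquad\|\chi v\|_{H^{-4}}\lesssim\tau^{-2}N.
\end{equation}
By interpolation on $\R^d$,
\[
\|v\|_{L^2(U_s)}\le\|\chi v\|_{H^1}^{4/5}\|\chi v\|_{H^{-4}}^{1/5}\lesssim\tau^{-6}(S+N)^{4/5}N^{1/5}.
\]
Thus $S\lesssim(S+N)^{4/5}N^{1/5}$, that is, $S\lesssim N$. The first bound in \eqref{cacc} with $s=0$ concludes the proof.\qed

\subsection{Proof of Proposition~\ref{calc}: Rules for fields of order $s$}
We prove the three items in turn.

\step1{Concentration}
Let $Y$ be a regular field. Since $|\delta_k\fint_{B_r}FY|\le\|F\|_r[Y]_r$ for $\|k\|_{L^2}\le1$, Proposition~\ref{gauss} shows that
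\begin{equation}\label{conc}
[Y]_r\preceq t\quad\Longrightarrow\quad\Big|\fint_{B_r}F(Y-\E Y)\Big|\preceq t\|F\|_r.
\end{equation}
This gives the first bound in (i).

The operator $(1-M\Delta)^{-1}$ is the convolution with $\mu^{-d}\Gamma(\cdot/\mu)$, where the Bessel kernel $\Gamma$ decays exponentially and is square integrable because $d\le3$. Split the convolution at the origin into the contributions of $B_\mu$ and of the annuli $B_{2^j\mu}\setminus B_{2^{j-1}\mu}$. The first bound in (i) gives
\[
|(1-M\Delta)^{-1}(X-\E X)(0)|\preceq\sum_{j\ge0}(2^j\mu)^{-s}\,2^{jd/2}e^{-c2^j}\lesssim\mu^{-s}.
\]
The second bound in (i) follows by stationarity.

\step2{Variation of the coefficient field}
We claim that for every stationary $Y$ with $\|Y\|_1\preceq1$,
\begin{equation}\label{da}
\sup_{\|k\|_{L^2}\le1}\|(\delta_ka)Y\|_r\preceq r^{-\gamma}\quad\text{for all }r\ge1.
\end{equation}
Since $\delta_k(aX)=a\,\delta_kX+(\delta_ka)X$ and $s\le\gamma$, this implies (ii).

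Let $\tilde m:=(1+|\cdot|)^{-(d+\beta)/2}$ and $b:=\tilde m\star|k|$. From $\delta_ka=A'(g)\,m\star k$ and \eqref{decay} we get $\sup_{B_1(x)}|\delta_ka|\lesssim b(x)$. Define $\alpha$ and $\alpha'$ by
\[
\tfrac1\alpha=\tfrac12+\tfrac\gamma d,\qquad\tfrac1{\alpha'}=\tfrac12-\tfrac\gamma d.
\]
Both lie in $(1,\infty)$ because $\gamma<d/2$, and $\tilde m\in L^\alpha$ because $\gamma<\beta/2$. By Young's inequality,
\[
\|b\|_{L^{d/\gamma}}\le\|\tilde m\|_{L^\alpha}\|k\|_{L^2}\lesssim1.
\]
With $y(x):=(\fint_{B_1(x)}|Y|^2)^{1/2}$, H\"older's inequality gives
\[
\|(\delta_ka)Y\|_r\lesssim\|by\|_{2r}
\le\Big(\fint_{B_{2r}}b^{\frac d\gamma}\Big)^{\frac\gamma d}\Big(\fint_{B_{2r}}y^{\alpha'}\Big)^{\frac1{\alpha'}}
\lesssim r^{-\gamma}\Big(\fint_{B_{2r}}y^{\alpha'}\Big)^{\frac1{\alpha'}}.
\]
The last factor does not depend on $k$, and it is $\preceq1$ by stationarity. This proves \eqref{da}.

\step3{The massive equation}
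We treat the equation with coefficient $a$. For the Laplacian, the term $\delta_ka$ below is absent. Taking expectations in the equation gives $\E v=0$. Lemma~\ref{dyad} and \eqref{stat} give
\[
\|\nabla v\|_1\preceq\sum_{j\ge1}e^{-c(2^j-2)/\mu}\lesssim\log L,\quad\text{hence}\quad\|\nabla v\|_1\preceq1.
\]
Differentiating the equation, we find
\[
\tfrac1M\delta_kv-\nabla\cdot a\nabla\delta_kv=\nabla\cdot\big(\delta_kX+(\delta_ka)\nabla v\big).
\]
We apply Lemma~\ref{dyad}, take the supremum over $k$, and use \eqref{da} with $Y=\nabla v$:
\begin{equation}\label{morrey}
\tfrac1\mu[v]_r+[\nabla v]_r\preceq\sum_{j\ge1}(2^jr)^{-s}\lesssim r^{-s}\quad\text{for all }r\ge1.
\end{equation}
Thus $\nabla v$ has order $s$.

To bound $v$ itself, let $J\ge0$ be the smallest integer with $2^Jr\ge\mu$. Poincar\'e's inequality on the balls $B_{2^jr}$ and \eqref{morrey} give
\[
[v]_r\lesssim[v]_{2^Jr}+\sum_{j=0}^J2^jr\,[\nabla v]_{2^jr}\preceq\sum_{j=0}^J(2^jr)^{1-s}.
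\]
Hence $[v]_r\preceq r^{1-s}$ if $s>1$, and $[v]_1\preceq\mu^{1-s}$ if $s\le1$. Since $\E v=0$, \eqref{conc} now gives $|\fint_{B_1}v|\preceq1+\mu^{1-s}$. By Poincar\'e's inequality, $\|v\|_1\preceq1+\mu^{1-s}$, which completes (iii).\qed

\subsection{Proof of Corollary~\ref{cor}: Bounds on the massive correctors}
Suppose that $X$ in \eqref{constr} has order $s$. By items (iii) and (ii) of Proposition~\ref{calc}, $\nabla\phi$ and $q$ have order $s$. Item (iii) then applies to $\sigma$, since $\partial_kq_l-\partial_lq_k=\nabla\cdot(q_le_k-q_ke_l)$. As $\E\nabla\phi=0$, item (i) gives $\|\zeta\|_1\preceq\mu^{-s}$.

Constants have order $\gamma$, so by (ii) this applies to $X=ae_i$ with $s=\gamma$. If $n=1$, then $\gamma<1$ and we are done. If $n=2$, then $\gamma>1$, so $\phi^{(1)}$ and $\sigma^{(1)}$ have order $\gamma-1$. By (ii) so does $X_{ij}$, and we apply the first paragraph again with $s=\gamma-1<1$.\qed

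\subsection{Proof of Lemma~\ref{res}: Residual of the two-scale expansion}
We derive three identities for the general construction \eqref{constr}, and then use them at each order.

\step1{Identities}
Write $(\nabla\cdot\sigma)_k:=\partial_l\sigma_{kl}$. Since $\nabla\cdot q=\phi/M$, we have
\[
(\tfrac1M-\Delta)\nabla\cdot\sigma=\tfrac1M\nabla\phi-\Delta q,\qquad(\tfrac1M-\Delta)\zeta=\tfrac1M(q-\E q-\nabla\phi).
\]
Add these equations and use that $\frac1M-\Delta$ is injective on tempered distributions. Then take the divergence. This gives
\begin{equation}\label{helm}
q=\E q+\nabla\cdot\sigma+\zeta,\qquad\phi=M\nabla\cdot\zeta.
\end{equation}
For smooth $w$, skew-symmetry gives $\nabla\cdot(w\nabla\cdot\sigma)=-\nabla\cdot(\sigma\nabla w)$. Therefore
\begin{equation}\label{iter}
\nabla\cdot\big(a\nabla(\phi w)+Xw\big)=\nabla\cdot\big((\E q+\zeta)w+(a\phi-\sigma)\nabla w\big).
\end{equation}
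Finally, let $\chi$ be a stationary function, bounded in $H^1_\uloc$. The divergence of the stationary field $\chi q$ has mean zero, so
\begin{equation}\label{ibp}
\E[\nabla\chi\cdot q]+\tfrac1M\E[\chi\phi]=0.
\end{equation}

\step2{First order}
From now on we omit the superscript $(1)$. For $\xi\in\R^d$ set $\phi_\xi:=\xi_i\phi_i$. By \eqref{ibp},
\[
\xi'\cdot\bar a\xi=\E\big[(\xi'+\nabla\phi_{\xi'})\cdot a(\xi+\nabla\phi_\xi)+\tfrac1M\phi_{\xi'}\phi_\xi\big].
\]
So $\bar a$ is symmetric, and $\xi\cdot\bar a\xi\ge\lambda|\xi|^2$ by Jensen's inequality. Again by \eqref{ibp},
\[
\xi\cdot\bar a\xi=\E[\xi\cdot a\xi]-\E\big[\nabla\phi_\xi\cdot a\nabla\phi_\xi+\tfrac1M\phi_\xi^2\big]\le|\xi|^2.
\]
Next, \eqref{iter} with $X=ae_i$ and with $\partial_iw$ in place of $w$ gives
\begin{equation}\label{first}
\nabla\cdot a\nabla(w+\phi_i\partial_iw)=\nabla\cdot\big(\bar a\nabla w+\zeta_i\partial_iw+X_{ij}\partial_{ij}w\big).
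\end{equation}
If $n=1$, the lemma follows from Corollary~\ref{cor} with $\Theta:=|\zeta|+L^{-1}|(\phi,\sigma)|$.

\step3{Second order}
Let $n=2$. We combine \eqref{first} with \eqref{iter} for $X=X_{ij}$ and $\partial_{ij}w$:
\begin{equation}\label{second}
\nabla\cdot a\nabla\cE w=\nabla\cdot\Big(\bar a\nabla w+\zeta_i\partial_iw+(\E q^{(2)}_{ij}+\zeta^{(2)}_{ij})\partial_{ij}w+(a\phi^{(2)}_{ij}-\sigma^{(2)}_{ij})\nabla\partial_{ij}w\Big).
\end{equation}
Only $\E q^{(2)}_{ij}$ is not yet known to be small. Use \eqref{ibp} for $(\chi,q)=(\phi^{(2)}_{ij},q_k)$ and for $(\chi,q)=(\phi_k,q^{(2)}_{ij})$, and subtract. Since $a$ is symmetric, we get $\E[e_k\cdot a\nabla\phi^{(2)}_{ij}]=\E[\nabla\phi_k\cdot X_{ij}]$. Using also $\E\sigma=0$, an integration by parts, \eqref{helm} and $\E\phi=0$, we find
\begin{align*}
e_k\cdot\E q^{(2)}_{ij}&=\E[(e_k+\nabla\phi_k)\cdot(a\phi_i-\sigma_i)e_j]\\
&=e_j\cdot\E[\phi_iq_k-\phi_k\nabla\cdot\sigma_i]
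=e_j\cdot\E[\phi_iq_k-\phi_kq_i]+e_j\cdot\E[\phi_k\zeta_i].
\end{align*}
In \eqref{second} this expression is contracted with $\partial_{ijk}w$. Its first term is antisymmetric in $(i,k)$ and drops out. We may therefore replace $\E q^{(2)}_{ij}$ by the vector $b_{ij}$ with components $e_j\cdot\E[\phi_k\zeta_i]$, $1\le k\le d$. Corollary~\ref{cor} gives $|b|\preceq\mu^{-\gamma}$, and the lemma holds with
\[
\Theta:=|\zeta|+L^{-1}\big(|b|+|\zeta^{(2)}|\big)+L^{-2}|(\phi^{(2)},\sigma^{(2)})|.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{far}: Far-field expansion}
In $U_1$ we have $h=0$ and $\nabla\cdot\bar a\nabla\bar u=0$. By Lemma~\ref{res}, \eqref{ubd} and \eqref{stat},
\[
-\nabla\cdot a\nabla(u-\cE\bar u)=\nabla\cdot\cR\bar u\quad\text{in }U_1,\qquad
\Big(\fint_{U_1}|\cR\bar u|^2\Big)^{\frac12}\preceq\Big(\frac\ell L\Big)^d\mu^{-\gamma}.
\]
In view of Lemma~\ref{ws}, it suffices to prove that
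\begin{equation}\label{weak}
\sup_{\rho\in\mathcal T}\Big|\int\rho\,(u-\cE\bar u)\Big|\preceq\ell^d\mu^{-\gamma}.
\end{equation}
Step 1 writes the integral as a sum of three terms. Steps 2 to 4 bound each of them by a random variable that does not depend on $\rho$.

\step1{Reciprocity}
For $x\in U_1$, let $G_x(y):=\bar G(x-y)$. Let $P_x$ be the Taylor polynomial of $G_x$ of degree $n$ at $y=0$, and let $R_x:=G_x-P_x$. Since $\bar a_{ij}\partial_{ij}\bar G(x)=0$, we can eliminate $\partial_{11}\bar G(x)$ from the quadratic part and obtain
\[
P_x(y)=\bar G(x)-y_i\partial_i\bar G(x)+\sum_{(i,j)\in\mathcal J}v_{ij}(y)\,\partial_{ij}\bar G(x),
\]
where the last sum is absent if $n=1$. The definition of $\bar u$ therefore reads
\begin{equation}\label{taylor}
\bar u(x)=-\int h\cdot\nabla\big(G_x+(\cE-1)P_x\big)=-\int h\cdot\nabla\cE G_x+\int h\cdot\nabla(\cE-1)R_x.
\end{equation}
Given $\rho\in\mathcal T$, set $\bar v:=\bar G\star\rho$. The bounds on $\rho$ and the condition $\int\rho=0$ imply
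\begin{equation}\label{vbar}
\langle\bar v\rangle\lesssim w_L:=(1+|\cdot|/L)^{-d}\quad\text{in }\R^d.
\end{equation}
Let $v$ be the finite-energy solution of $-\nabla\cdot a\nabla v=\rho$. Since $a$ is symmetric,
\[
\int\rho u=\int\nabla v\cdot a\nabla u=-\int h\cdot\nabla v.
\]
On $B_\ell$ we have $\cE\bar v=\int\rho(x)\,\cE G_x\,dx$. Together with \eqref{taylor}, this gives
\begin{equation}\label{three}
-\int\rho\,(u-\cE\bar u)=\int h\cdot\nabla(v-\cE\bar v)+\int\rho(x)\Big(\int h\cdot\nabla(\cE-1)R_x\Big)dx+\int\rho\,(\cE-1)\bar u.
\end{equation}

\step2{The two-scale error}
By Lemma~\ref{res},
\[
-\nabla\cdot a\nabla(v-\cE\bar v)=\nabla\cdot\cR\bar v\quad\text{in }\R^d.
\]
The fields $\nabla(v-\cE\bar v)$ and $\cR\bar v$ are square integrable, because of \eqref{vbar} and because $\cN,\Theta\in L^2_\uloc$. Lemma~\ref{dyad} with $\nu=\infty$, followed by \eqref{stat}, bounds the first term of \eqref{three} by
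\[
C\ell^d\,\Cs\sum_{j\ge1}\|w_L\Theta\|_{2^j\ell}
\preceq\ell^d\mu^{-\gamma}\sum_{j\ge1}\min\Big\{1,\Big(\frac L{2^j\ell}\Big)^{\frac d2}\Big\}\preceq\ell^d\mu^{-\gamma}.
\]

\step3{The Taylor remainder}
Fix $x\in U_1$. The function $R_x$ is deterministic. Since $\dist(x,B_\ell)\ge L/4$,
\[
|\nabla^jR_x|\lesssim\ell^{n+1-j}L^{1-d-n}\quad\text{on }B_\ell,\quad1\le j\le n+1.
\]
The field $\nabla(\cE-1)R_x$ is a sum of products $\nabla\phi^{(j)}\,\nabla^jR_x$ and $\phi^{(j)}\,\nabla^{j+1}R_x$ with $1\le j\le n$. We integrate each product against $h$ and use Corollary~\ref{cor}.
\begin{itemize}
\item The field $\nabla\phi^{(j)}$ has mean zero and order $\gamma+1-j$. By Proposition~\ref{calc}(i), its contribution is $\preceq\ell^d\ell^{n-\gamma}L^{1-d-n}$.
\item If $n=2$, the field $\phi^{(1)}$ has mean zero and order $\gamma-1$. Its contribution obeys the same bound.
\item Since $\|\phi^{(n)}\|_\ell\preceq\mu^{n-\gamma}$, the contribution of $\phi^{(n)}$ is $\preceq\ell^d\mu^{n-\gamma}L^{1-d-n}$.
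\end{itemize}
As $\gamma<n$ and $\ell,\mu\le L$, all of these are $\preceq\ell^dL^{1-d-\gamma}$, uniformly in $x$. Hence the second term of \eqref{three} is at most
\[
L^{-1}\int_{U_1}\Big|\int h\cdot\nabla(\cE-1)R_x\Big|\,dx\preceq\ell^dL^{-\gamma}\le\ell^d\mu^{-\gamma}.
\]

\step4{The correctors near the boundary}
Since $\phi^{(1)}_i=M\nabla\cdot\zeta^{(1)}_i$, the last term of \eqref{three} equals
\[
-M\int\zeta^{(1)}_i\cdot\nabla(\rho\,\partial_i\bar u)+\int\rho\,\phi^{(2)}_{ij}\partial_{ij}\bar u.
\]
By $M\le L^2$ and \eqref{ubd}, its modulus is at most
\[
C\int_{U_1}\big(|\zeta^{(1)}|+L^{-2}|\phi^{(2)}|\big)\langle\bar u\rangle\lesssim\ell^d\|\cN\|_\ell\|\Theta\|_{4L}\preceq\ell^d\mu^{-\gamma}.
\]
This proves \eqref{weak}.\qed

\appendix
\section{Description of the algorithm}\label{app}
We recall the algorithm of \cite{LOW} in the form used in \cite[Appendix B]{CW}. Fix a nonnegative $\hat\omega\in C_c^\infty(Q_1)$ with integral one, and set $M=L^{2(1-\theta)}$. If $n=1$, omit item (3) and set $\phi^{(2)}_L=0$ and $\xi^{(2)}_L=0$.
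\begin{enumerate}
\item Find $\phi^{(1)}_{i,L}\in H^1_0(Q_{2L})$ with
\[
\tfrac1M\phi^{(1)}_{i,L}-\nabla\cdot a\nabla\phi^{(1)}_{i,L}=\nabla\cdot ae_i,
\]
and set $q^{(1)}_{i,L}:=a(e_i+\nabla\phi^{(1)}_{i,L})$.

\item Set $a_Le_i:=\int L^{-d}\hat\omega(\cdot/L)\,q^{(1)}_{i,L}$, and let $G_L$ be the fundamental solution of $-\nabla\cdot a_L\nabla$. If $a_L$ is not elliptic, the algorithm is counted as failing.

\item Find $\sigma^{(1)}_{ijk,L}\in H^1_0(Q_{7L/4})$ and $\phi^{(2)}_{ij,L}\in H^1_0(Q_{3L/2})$ with
\begin{align*}
\tfrac1M\sigma^{(1)}_{ijk,L}-\Delta\sigma^{(1)}_{ijk,L}&=\partial_jq^{(1)}_{ik,L}-\partial_kq^{(1)}_{ij,L},\\
\tfrac1M\phi^{(2)}_{ij,L}-\nabla\cdot a\nabla\phi^{(2)}_{ij,L}&=\nabla\cdot(a\phi^{(1)}_{i,L}-\sigma^{(1)}_{i,L})e_j.
\end{align*}

\item Let $\cE_Lw:=w+\phi^{(1)}_{i,L}\partial_iw+\phi^{(2)}_{ij,L}\partial_{ij}w$. For $(i,j)$ in $\mathcal J:=\{(1,2),(1,3),(2,3),(2,2),(3,3)\}$, set
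\begin{equation}\label{poly}
v_{ij,L}(y):=(1-\tfrac12\delta_{ij})\Big(y_iy_j-\frac{(a_L)_{ij}}{(a_L)_{11}}\,y_1^2\Big).
\end{equation}
The dipole and quadrupole coefficients are
\begin{equation}\label{xi}
\xi^{(1)}_{i,L}:=\int h\cdot\nabla\phi^{(1)}_{i,L},\qquad\xi^{(2)}_{ij,L}:=-\int h\cdot\nabla(\cE_L-1)v_{ij,L}.
\end{equation}

\item Set
\begin{equation}\label{ubar}
\bar u_L:=G_L\star\nabla\cdot h+\xi^{(1)}_{i,L}\,\partial_iG_L+\sum_{(i,j)\in\mathcal J}\xi^{(2)}_{ij,L}\,\partial_{ij}G_L,
\end{equation}
and solve \eqref{equL} with $u^{(L)}_{\rm bc}:=\cE_L\bar u_L$.
\end{enumerate}

Formula \eqref{xi} for the quadrupole is the one derived in \cite[Section 2.1]{LOW}. In the displayed algorithms of \cite{LOW,CW}, the term $\phi^{(2)}_{kl,L}\partial_{kl}v_{ij,L}$ is written out as
\[
(2-\delta_{ij})\Big(\phi^{(2)}_{ij,L}-\frac{(a_L)_{ij}}{(a_L)_{11}}\phi^{(2)}_{11,L}\Big).
\]
For the two expressions to agree, $\phi^{(2)}_{ij,L}$ must be read there as $\frac12(\phi^{(2)}_{ij,L}+\phi^{(2)}_{ji,L})$. This is the only part of $\phi^{(2)}_L$ that enters $\cE_L$.

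\end{document}
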